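\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mF}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\bdd}{\partial}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Sutured Floer polytope and depth one foliations]{The sutured Floer polytope and depth one foliations, by averaging along a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

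\begin{abstract}
Heegaard Floer homology recognises fibrations of closed 3-manifolds over the circle. Altman proved an analogue for sutured manifolds: the vertices of the sutured Floer polytope with group $\bZ$ correspond to taut depth one foliations, and their dual cones are the foliation cones of Cantwell and Conlon.

We give a short proof. The Floer-theoretic input is unchanged, but the foliation theory is replaced by three elementary lemmas about vector fields. In particular, the foliation associated to a product decomposition is the kernel of one explicit 1-form, obtained by averaging along a flow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The fibrations of a closed 3-manifold are organised by the fibred faces of the Thurston norm ball \cite{Th}. When the fibre has genus at least two, Heegaard Floer homology detects them by an extremal group isomorphic to $\bZ$ \cite{Ni}. For a sutured manifold $(M,\ga)$, fibrations give way to taut depth one foliations, and fibred faces to the foliation cones of Cantwell and Conlon \cite{CC}. Altman \cite{Al} showed that, when $H_2(M)=0$, these cones are dual to the vertices of Juh\'asz's sutured Floer polytope \cite{Ju10} whose group is $\bZ$.

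Theorems of Juh\'asz relate such vertices to surfaces that decompose $(M,\ga)$ into a product. The work in \cite{Al} lies in passing between these surfaces and foliations. In one direction, Gabai's cut-and-paste construction of foliations \cite{Ga83} is extended to surfaces that are not well-groomed, and the depth of the resulting leaves is checked. In the other, a leaf is truncated using ends, endperiodic monodromy, junctures and spiral staircase neighbourhoods. Altman, Friedl and Juh\'asz \cite{AFJ} later removed the hypothesis $H_2(M)=0$ by an Alexander polynomial argument. They take the passage from foliations to Floer homology over from \cite{Al}.

Our proof needs none of these constructions. It goes through a third object, a \emph{section} of a vector field: a transverse surface that meets every forward orbit which does not leave $M$. A surface yields a product exactly when it is a section. Given a section, averaging along the flow produces a map $g\colon M\to\bR/\bZ$ such that
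\[
r(1-r)\,dg+dr
\]
defines the desired foliation, where $r\colon M\to[0,1]$ is a height function. Conversely, a foliation gives a section when we cut $M$ off along the graph of a function near its boundary. The function can be chosen to produce prescribed boundary curves, so the hypotheses of Juh\'asz's decomposition formula are easy to meet.

The ideas have clear antecedents. Sections and time averages belong to the theory of cross-sections of Schwartzman \cite{Sc} and Fried \cite{Fr}. The closest earlier result is \cite[Thm.\,4.3]{CC}, where Sullivan's theory of cycles \cite{Su} gives a closed form that is then corrected by exact forms blowing up at the boundary. Rescaling such a form so that it extends to the boundary appears, for products, in \cite[Sec.\,3]{CC}. Truncating a leaf is also the method of \cite{Al}, and the freedom to move the resulting curves within their homology class is familiar from endperiodic theory \cite{CCF}. Surfaces transverse to flows are spun into depth one foliations by cut-and-paste in \cite{LMT,HT}. What we add is the closed formula for spinning and the short route to the duality that results.

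\subsection{Statements of results}

A depth one foliation $\mF$ has a primitive class $\la(\mF)\in H^1(M)$, dual to a noncompact leaf. Each $\Spin^c$ structure $\fs$ in the support of $SFH(M,\ga)$ has an open cone $Q_\fs\subset H^1(M;\bR)$ of classes with respect to which it is extremal. The polytope has an \emph{extremal $\bZ$} at $\fs$ if $Q_\fs\neq\emptyset$ and $SFH(M,\ga,\fs)\cong\bZ$. In that case $Q_\fs$ is an \emph{extremal $\bZ$ cone}. Precise definitions are in Sections \ref{sec sutured} and \ref{sec foliations}. The following are the two main theorems of \cite{Al}.

\begin{thmA}
Let $(M,\ga)$ be a connected, irreducible, strongly balanced sutured manifold with $H_2(M)=0$, other than the product $D^2\times I$. The sutured Floer polytope has an extremal $\bZ$ at $\fs$ if and only if $\fs$ is extremal with respect to $\la(\mF)$ for some taut depth one foliation $\mF$ whose only compact leaves are the components of $R(\ga)$.
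\end{thmA}

\begin{thmB}
Let $(M,\ga)$ be a connected, taut, strongly balanced sutured manifold with $H_2(M)=0$. Its extremal $\bZ$ cones are exactly its foliation cones.
\end{thmB}

\begin{rmk}
Connectedness and irreducibility are implicit in \cite{Al}, where extremal structures are defined for taut manifolds. Irreducibility is necessary: a connected sum with the Poincar\'e sphere preserves $SFH$ and destroys all taut foliations. The ball $D^2\times I$ has an extremal $\bZ$ but, being simply connected, no primitive class. It stops being an exception if its product foliation is admitted with $\la=0$, as in \cite{CC}.
\end{rmk}

Both theorems come from the next statement, which takes the place of Lemma C of \cite{Al}. It involves no Floer homology and no assumption on $H_2(M)$.

\begin{propC}
Let $(M,\ga)$ be a connected balanced sutured manifold and let $\al\in H^1(M)$ be primitive.
\begin{enumerate}
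\item If a decomposing surface dual to $\al$ yields a product, then $\al=\la(\mF)$ for a depth one foliation $\mF$.
\item Suppose $\al=\la(\mF)$, and let $J\subset R(\ga)$ be any groomed 1-manifold dual to $\al|_{R(\ga)}$. Then there is an open decomposing surface $S$, dual to $\al$ and with $S\cap R(\ga)=J$, that yields a product over an open surface.
\end{enumerate}
\end{propC}

We quote three things, all of which \cite{Al} also uses: Juh\'asz's results (Theorem \ref{thm Juhasz}), the textbook lemma by which $\la(\mF)$ is defined (Lemma \ref{lem fibring}), and the theorem by which the foliation cones are defined (Theorem \ref{thm cones}). The last is needed only for Theorem B.

\subsection{Organisation of the article}

Sections \ref{sec sutured} and \ref{sec foliations} fix terminology and state the quoted results. Section \ref{sec duality} proves Proposition C, Theorem A and Theorem B, and closes with an example.

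\section{Sutured manifolds}\label{sec sutured}

\subsection{Notation}

Coefficients are in $\bZ$ unless indicated, and $I=[0,1]$. A compact surface is \emph{open} if it has no closed components. A properly embedded co-oriented hypersurface is \emph{dual} to the class in $H^1$ given by intersection with it. We identify $H^1(M)$ with $H_2(M,\bdd M)$ in this way.

\subsection{Sutured manifolds and well-behaved surfaces}

A \emph{balanced sutured manifold} $(M,\ga)$ is a compact oriented 3-manifold without closed components, with $\bdd M=R_-\cup\ga\cup R_+$. Here $R_\pm=R_\pm(\ga)$ are disjoint open surfaces of equal Euler characteristic, and $\ga$ is a union of annuli, each joining $R_-$ to $R_+$. We regard $M$ as smooth with corners along $\bdd\ga$, and we co-orient $R_-$ inwards and $R_+$ outwards. Put
\[
R=R(\ga)=R_-\cup R_+,\qquad M_0=M\setminus R.
\]
The manifold is \emph{strongly balanced} if the Euler characteristics agree on each component of $\bdd M$. It is \emph{taut} if $M$ is irreducible and $R$ is incompressible and norm minimising in $H_2(M,\ga)$. A \emph{product} is a pair $(\Sigma\times I,\bdd\Sigma\times I)$, where $\Sigma$ may be disconnected. If $\Sigma$ is open, the product is balanced and taut.

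A \emph{decomposing surface} is a properly embedded co-oriented surface $S$, transverse to the faces and corners of $M$, such that each component of $S\cap\ga$ is an arc from $R_-$ to $R_+$ or an essential circle co-oriented towards $R_+$. It defines a decomposition $(M,\ga)\leadsto^S(M',\ga')$ as follows \cite{Ga83}. Cut $M$ along $S$ to get a manifold $W$. Let $E_+\subset\bdd W$ consist of the pieces of $R_+$ and the outward co-oriented copy of $S$. Let $E_-$ consist of the pieces of $R_-$ and the other copy. Let $\Gamma$ be the union of $E_-\cap E_+$ and the pieces of $\ga$. Then $M'=W$, the annuli $\ga'$ form a regular neighbourhood of $\Gamma$ in $\bdd W$, and $R_\pm(\ga')$ is what remains of $E_\pm$.

A properly embedded co-oriented 1-manifold $J\subset R$ is \emph{groomed} \cite{Ga87} if it meets each component $V$ of $R$ in one of the following, possibly empty, families:
\begin{itemize}
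\item parallel, coherently oriented, nonseparating circles;
\item arcs, whose endpoints on any one component of $\bdd V$ all have the same sign.
\end{itemize}
A decomposing surface $S$ is \emph{groomed} if $S\cap R$ is. If $M$ is taut, no circle of a groomed $J$ bounds a disc in $R$ or in $M$. Groomed surfaces therefore obey the additional conventions on discs made in \cite{Ju10}.

\subsection{Sutured Floer homology and the sutured Floer polytope}

Sutured Floer homology \cite{Ju06} is a finitely generated group
\[
SFH(M,\ga)=\bigoplus_{\fs\in\Spin^c(M,\ga)}SFH(M,\ga,\fs).
\]
Its \emph{support} is the set of $\fs$ with nonzero summand. Let $(M,\ga)$ be strongly balanced. A trivialisation $t$ of the standard plane field along $\bdd M$ gives Chern classes $c_1(\fs,t)\in H^2(M,\bdd M)$. The \emph{sutured Floer polytope} is the real convex hull of the Chern classes of the support.

For $\al\in H^1(M;\bR)$ put $\al(\fs)=-\langle c_1(\fs,t),\al\rangle$. The sign is the one for which the outer structures of a surface maximise its class, as required in \cite{Al}. Let $SFH_\al(M,\ga)$ be the sum of the groups $SFH(M,\ga,\fs)$ over the points of the support at which $\al$ is maximal. For $\fs$ in the support, set
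\[
Q_\fs=\{\al\in H^1(M;\bR):\al(\fs)>\al(\ft)\text{ for all }\ft\neq\fs\text{ in the support}\}.
\]
We say that $\fs$ is \emph{extremal with respect to} the classes in $Q_\fs$. The $Q_\fs$ are disjoint, open, convex, rational polyhedral cones, and do not depend on $t$. Since $\bZ$ is indecomposable,
\begin{equation}\label{eq cones}
SFH_\al(M,\ga)\cong\bZ\iff \al\text{ lies in an extremal $\bZ$ cone.}
\end{equation}

\begin{thm}[Juh\'asz]\label{thm Juhasz}
Let $(M,\ga)$ be taut and balanced.
\begin{enumerate}
\item[(a)] $(M,\ga)$ is a product if and only if $SFH(M,\ga)\cong\bZ$.
\end{enumerate}
Suppose further that $(M,\ga)$ is strongly balanced, and let $0\neq\al\in H^1(M)$.
\begin{enumerate}
\item[(b)] If an open groomed surface dual to $\al$ yields a taut manifold $(M',\ga')$, then $SFH(M',\ga')\cong SFH_\al(M,\ga)$.
\item[(c)] If $H_2(M)=0$, some groomed surface dual to $\al$ yields a taut balanced manifold $(M',\ga')$ with $SFH(M',\ga')\cong SFH_\al(M,\ga)$.
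\end{enumerate}
\end{thm}

Part (a) is \cite[Prop.\,9.4]{Ju06} and \cite[Thm.\,9.7]{Ju08}; see the introduction of \cite{Ju10} for a correction to the original proof. Part (b) is proved in \cite[Sec.\,4]{Ju10} for nice surfaces, and an open groomed surface is nice after a small perturbation. Part (c) is \cite[Cor.\,4.15]{Ju10}.

\section{Foliations on sutured manifolds}\label{sec foliations}

From now on $(M,\ga)$ is connected and balanced.

\subsection{Depth one foliations and transverse fields}

By a \emph{depth one foliation} we mean a smooth, co-oriented, taut foliation of $M$, transverse to $\ga$, whose compact leaves are exactly the co-oriented components of $R$ and whose other leaves accumulate only on $R$. \emph{Taut} means that each leaf meets a closed transversal or a transverse arc from $R_-$ to $R_+$.

\begin{deff}
A smooth vector field $X$ on $M$ is \emph{upward} if it is positively transverse to $R$, is tangent to $\ga$, and all its orbits in $\ga$ are arcs from $R_-$ to $R_+$. It may have interior zeros. A \emph{section} of $X$ is a decomposing surface $S$, positively transverse to $X$, such that every forward orbit meets $S\cup R_+$.
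\end{deff}

Every depth one foliation $\mF$ is positively transverse to some upward field. To see this, note that $\mF|_\ga$ has no Reeb annulus. The co-orientations prevent both of its boundary circles from lying in $R$, and no leaf can spiral onto a circle in $M_0$. By the classification of foliated annuli \cite{HH}, $\mF|_\ga$ is then transverse to a fibration of $\ga$ by arcs. A field tangent to these arcs extends over $M$ by a partition of unity.

\begin{lemma}[{\cite[Lem.\,11.4.4]{CaCo}}]\label{lem fibring}
Let $X$ be an upward field positively transverse to a depth one foliation $\mF$. The leaves in $M_0$ are the fibres of a fibration $F\colon M_0\to\bR/\bZ$, and a positive rescaling of $X|_{M_0}$ generates a complete flow $\psi_t$ on $M_0$ that permutes them.
\end{lemma}

After reparametrising the circle and the time, $F\circ\psi_t=F+t$. The class $\la(\mF)\in H^1(M_0)=H^1(M)$ is the class of $F$. It is primitive because the fibres are connected.

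\subsection{Foliation cones of Cantwell and Conlon}

\begin{thm}[{\cite[Thm.\,1.1 and the remark after it]{CC}}]\label{thm cones}
The foliation cones of $(M,\ga)$ are finitely many disjoint, open, convex, rational polyhedral cones in $H^1(M;\bR)$. A primitive class lies in one of them if and only if it is $\la(\mF)$ for a depth one foliation $\mF$. The origin lies in one of them if and only if $(M,\ga)$ is a product.
\end{thm}

The cones are rational because they are cut out by the homology classes of finitely many loops; see \cite[Sec.\,1]{CC} and \cite[Sec.\,1]{LMT}.

\section{Duality of the sutured Floer polytope and the foliation cones}\label{sec duality}

\subsection{Products, sections and depth one foliations}

The first lemma is the sutured form of the fact that cutting along a cross-section of a flow gives a product.

\begin{lemma}\label{lem cut}
A decomposing surface $S$ yields a product if and only if it is a section of some upward field.
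\end{lemma}

\begin{proof}
There is always an upward field positively transverse to $S$. Give each annulus of $\ga$ coordinates $(x,y)\in S^1\times I$, with $y=0$ on $R_-$, in which $S\cap\ga$ consists of horizontal circles or of vertical arcs. Take $\bdd_y+b(x)\bdd_x$ on $\ga$, where the sign of $b$ on each arc agrees with its co-orientation. Extend by a partition of unity; the conditions along $R$ and $S$ are open and convex.

Let $X$ be any upward field positively transverse to $S$, and use the notation $W,E_\pm,\Gamma$ of Section \ref{sec sutured}. The field enters $W$ along $E_-$ and leaves along $E_+$. The set $\Gamma$ is the union of the orbits in $W$ that start on $\bdd E_-$. Each of these is an arc or a single point, and ends on $\bdd E_+$. By transversality, the orbits starting in a thin collar of $\bdd E_-$ in $E_-$ also reach $E_+$, after a time that is continuous and is positive off $\bdd E_-$. Their union $N$ is therefore a regular neighbourhood of $\Gamma$ in $W$.

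Delete $N$. Then delete thin collars, made of orbit segments, of what remains of $E_-$ and $E_+$. We may choose the new faces to be smooth. What is left is a copy of $(M',\ga')$, disjoint from $S\cup R$, on which $X$ is upward. Orbits in the lower collar enter $M'$. Orbits in $N$ or in the upper collar run directly to $E_+$. Hence
\begin{equation}\label{eq escape}
S\text{ is a section of }X\iff\text{every forward orbit in $M'$ reaches }R_+(\ga').
\end{equation}
This equivalence persists if $X$ is altered in the interior of $M'$.

Suppose $S$ is a section of $X$. No backward orbit stays in $M'$, since its limit set would contain a forward orbit staying in $M'$. So all orbits in $M'$ run from $R_-(\ga')$ to $R_+(\ga')$, and they identify $M'$ with $R_-(\ga')\times I$.

Conversely, suppose $M'\cong\Sigma\times I$, and let $h\colon M'\to I$ be the projection. Any two fibrations of an annulus by arcs are isotopic, so we may assume that $Xh>0$ on $\ga'$. The same inequality holds automatically on $R(\ga')$, and therefore near $\bdd M'$. On $M'$ replace $X$ by $\chi X+(1-\chi)\nabla h$, where the cutoff function $\chi$ equals $1$ near $\bdd M'$ and is supported in $\{Xh>0\}$. Now $Xh>0$ on all of the compact manifold $M'$, so $S$ is a section by \eqref{eq escape}.
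\end{proof}

The next lemma carries out the spinning.

\begin{lemma}\label{lem average}
If an upward field $X$ has a section $S$ dual to a primitive class $\al$, then $X$ is transverse to a depth one foliation $\mF$ with $\la(\mF)=\al$.
\end{lemma}

\begin{proof}
We begin with two smooth functions that never decrease along $X$.
\begin{itemize}
\item Take $r\colon M\to I$ with $r^{-1}(0)=R_-$, $r^{-1}(1)=R_+$, $Xr\geq0$, and $Xr>0$ on $R$. It can be a monotone function of flow time in collars of $R_\pm$, equal to $1/2$ elsewhere.
\item Take $f\colon M\to\bR/\bZ$ of class $\al$ with $Xf\geq0$, and $Xf>0$ on $S$. It can wind once round the circle across a thin tubular neighbourhood of $S$, and be constant elsewhere.
\end{itemize}
The field $Y=r(1-r)X$ is tangent to every face of $M$, so it generates a smooth flow $\phi_t$ defined for all $t$. The function
\[
u=Yf+Xr
\]
is nonnegative on $M$ and positive on $S\cup R$. As $S$ is a section, each forward $\phi$-orbit meets $S$, converges to a point of $R_+$, or is a fixed point in $R$. So it meets $\{u>0\}$. The open sets $\{\int_0^Tu\circ\phi_t\,dt>0\}$ therefore increase with $T$ and cover $M$. By compactness, one of them is all of $M$. Fix such a $T$ and define
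\[
g=f+\int_0^T\Bigl(1-\frac tT\Bigr)\,u\circ\phi_t\,dt,\qquad\theta=r(1-r)\,dg+dr .
\]
Then $g\colon M\to\bR/\bZ$ has class $\al$, and $\theta$ is a smooth 1-form on $M$. Integration by parts gives
\begin{equation}\label{eq positive}
\theta(X)=Yg+Xr=u+\int_0^T\Bigl(1-\frac tT\Bigr)\frac{d}{dt}(u\circ\phi_t)\,dt=\frac1T\int_0^Tu\circ\phi_t\,dt>0 .
\end{equation}
On $M_0$ we have
\[
\theta=r(1-r)\,dF,\qquad\text{where }F=g+\log\frac r{1-r}\colon M_0\to\bR/\bZ .
\]
Thus $\theta\wedge d\theta=0$ on $M_0$, and by continuity on $M$. By \eqref{eq positive}, $\theta$ defines a smooth co-oriented foliation $\mF$ transverse to $X$, and hence to $\ga$. At points of $R$ we have $\theta=dr$, so the components of $R$ are leaves with the correct co-orientation.

The field $Y/\theta(X)$ is complete, preserves $M_0$, and increases $F$ at unit speed. So $F$ is a fibration, of class $\al$. Its fibres are connected because $\al$ is primitive, and noncompact because $M_0$ is. They are the remaining leaves of $\mF$. Being properly embedded in $M_0$, they accumulate only on $R$.

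Finally, each orbit of $X$ in $\ga$ is a transverse arc from $R_-$ to $R_+$. Along it a real lift of $F$ runs from $-\infty$ to $\infty$, so it meets every noncompact leaf. Every component of $R$ contains an endpoint of such an arc. Hence $\mF$ is taut.
\end{proof}

\begin{lemma}\label{lem truncate}
Let $\mF$ be a depth one foliation, and let $J\subset R$ be groomed and dual to $\la(\mF)|_R$. Then some upward field has an open section $S$, dual to $\la(\mF)$, with $S\cap R=J$.
\end{lemma}

\begin{proof}
Take $X$, $F$ and $\psi_t$ as in Lemma \ref{lem fibring}. Let $\hat R=\hat R_-\cup\hat R_+$ be the inner boundary of a thin flow collar of $R$, identified with $R$ along the orbits. The map $(p,t)\mapsto\psi_t(p)$ identifies the part of the collar in $M_0$ with
\[
\bigl(\hat R_-\times(-\infty,0]\bigr)\sqcup\bigl(\hat R_+\times[0,\infty)\bigr),
\qquad\text{and there}\quad F(p,t)=F(p)+t .
\]
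Choose $j\colon\hat R\to\bR/\bZ$ with $0$ a regular value, also on $\bdd\hat R$, and with $j^{-1}(0)=J$ as co-oriented manifolds. The maps $j$ and $F|_{\hat R}$ have the same class, so $j=F+w$ for a smooth real function $w$ on $\hat R$. After adding integers, $w$ is positive on $\hat R_+$ and negative on $\hat R_-$.

Delete from $M$ everything beyond the graph of $w$. Sliding along orbits identifies the remaining compact manifold $M_1\subset M_0$ with $(M,\ga)$. The field $X$ is upward on $M_1$, and on the graph $F$ equals $j$. Put
\[
S=F^{-1}(0)\cap M_1 .
\]
This surface is dual to $\la(\mF)$, is positively transverse to $X$, and meets the graph transversely in $J$. It is open, since it lies in a connected noncompact leaf. Every forward $\psi$-orbit meets $S$ or leaves $M_1$ within time $1$.

It remains to check the components of $S\cap\ga$. A circle is positively transverse to the fibration of $\ga$ by orbits, so it is essential and co-oriented towards $R_+$. An arc with both ends on one circle of $\bdd\ga$ would give endpoints of $J$ of opposite signs there, which is impossible for groomed $J$. So $S$ is a decomposing surface, and thus a section.
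\end{proof}

\begin{proof}[Proof of Proposition C]
Part (1) follows from Lemmas \ref{lem cut} and \ref{lem average}. For (2), Lemmas \ref{lem truncate} and \ref{lem cut} give the surface $S$ and a product whose base is homeomorphic to $E_-$. We check that $E_-$ is open. Since $J$ is groomed, each piece of $R_-$ cut along $J$ either meets $\ga$ or borders a circle of $J$ co-oriented out of it. Such a circle lies in $E_-\cap E_+$. In both cases the piece meets $\bdd E_-$. A closed component of $E_-$ would therefore be a closed component of $S$, and there is none.
\end{proof}

\subsection{The duality}

\begin{prop}\label{prop main}
Let $(M,\ga)$ be connected, taut and strongly balanced, with $H_2(M)=0$. A primitive class $\al$ satisfies $SFH_\al(M,\ga)\cong\bZ$ if and only if $\al=\la(\mF)$ for a depth one foliation $\mF$.
\end{prop}

\begin{proof}
Let $S_0$ be the groomed surface given by Theorem \ref{thm Juhasz}(c). If $SFH_\al(M,\ga)\cong\bZ$, then $S_0$ yields a product by Theorem \ref{thm Juhasz}(a), and Proposition C(1) provides $\mF$.

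Conversely, let $\al=\la(\mF)$ and apply Proposition C(2) with $J=S_0\cap R$. We get an open groomed surface dual to $\al$ that yields a taut balanced product $(M',\ga')$. By Theorem \ref{thm Juhasz}(b) and (a), $SFH_\al(M,\ga)\cong SFH(M',\ga')\cong\bZ$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $(M,\ga)$ is not taut, then $SFH(M,\ga)=0$ by \cite[Prop.\,9.18]{Ju06}. No structure is then extremal, and both conditions fail. So let $(M,\ga)$ be taut. We have $H^1(M)\neq0$, since otherwise $\bdd M$ would consist of spheres and tautness would force $(M,\ga)$ to be $D^2\times I$.

If the polytope has an extremal $\bZ$ at $\fs$, the nonempty open cone $Q_\fs$ contains a primitive class $\al$. By \eqref{eq cones} and Proposition \ref{prop main}, $\al=\la(\mF)$ for some depth one foliation $\mF$. Conversely, if $\la(\mF)\in Q_\fs$, then $SFH(M,\ga,\fs)=SFH_{\la(\mF)}(M,\ga)\cong\bZ$ by the same proposition.
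\end{proof}

\begin{proof}[Proof of Theorem B]
Let $U$ be the union of the extremal $\bZ$ cones and $U'$ the union of the foliation cones. By \eqref{eq cones}, Proposition \ref{prop main} and Theorem \ref{thm cones}, they contain the same primitive classes. Each contains the origin exactly when $(M,\ga)$ is a product, by Theorems \ref{thm Juhasz}(a) and \ref{thm cones}.

Choose finitely many integral linear forms that define all the cones in both families. Their signs ($+$, $-$ or $0$) partition $H^1(M;\bR)$ into cells, and both $U$ and $U'$ are unions of cells. Every cell other than $\{0\}$ contains a primitive class, so $U=U'$. In each family the cones are disjoint, open and connected. Both families are therefore the set of connected components of $U$.
\end{proof}

\subsection{An example}

Let
\[
M=\{(x,y,z)\in\bR^2\times\bR/\bZ:\ |x|\leq1,\ |y|\leq1,\ |xy|\leq\tfrac12\},
\]
with $R_+=\{|x|=1\}$, $R_-=\{|y|=1\}$ and $\ga=\{|xy|=\frac12\}$. This is a solid torus with four longitudinal sutures. Both fields $x\bdd_x-y\bdd_y\pm\bdd_z$ are upward, and the disc $\{z=0\}$, suitably co-oriented, is a section of each. By Lemma \ref{lem average}, both generators of $H^1(M)\cong\bZ$ are classes of depth one foliations. Since $M$ is connected and $R_+$ is not, $M$ is not a product. So the foliation cones are the two open half-lines, and by Theorem B the polytope is a segment with $\bZ$ at both ends. This agrees with the computation for solid tori in \cite{Ju10}.

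\end{document}
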